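\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Sharp vanishing theorems]{Sharp vanishing theorems for vector bundle valued $p$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a vector bundle valued $p$-form satisfying an $F$-conservation law on an $m$-dimensional manifold with a pole, and let $q=2d_F$ be twice the $F$-degree. We derive monotonicity formulae for $\omega$ under general two-sided bounds on the radial curvature $K_r$. If $-\alpha^2\le K_r\le-\beta^2$ and $\gamma=(m-1-p)\beta-(q-1)p\alpha\ge0$, the energy of a nonzero $\omega$ grows at least like $e^{\gamma\rho}$, or like $\rho$ when $\gamma=0$. This replaces the polynomial rate of Dong and Wei and weakens their pinching condition. Neither the rate nor the pinching can be improved. We construct $q$-harmonic forms on Cartan--Hadamard manifolds with exactly this growth, and with finite energy whenever $\gamma$ and its Hodge dual are both negative. Consequently Pansu's conditions for the vanishing of reduced $L^q$-cohomology are optimal in every degree and for every $q$. For $q=2$ this closes the gap between the known vanishing theorems and Anderson's examples. We also find the optimal rates for a large class of variable curvature bounds.
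\end{abstract}

\maketitle

\section{Introduction}

There is no nonconstant harmonic map of finite energy from $\R^m$ into a sphere when $m>2$ \cite{GRSB}. By means of the stress-energy tensor, this Liouville theorem was carried over to curved domains, Yang--Mills fields and vector bundle valued forms by Sealey \cite{Se}, Price \cite{Pr}, Karcher and Wood \cite{KW}, Xin \cite{Xi} and others (see also \cite{RS}). Dong and Wei \cite{DW} brought these results into a single statement about $p$-forms $\omega$ satisfying an $F$-conservation law on a manifold $M^m$ with a pole. Put $q=2d_F$, where $d_F$ is the $F$-degree, and
\[
E(\rho)=\int_{B_\rho}F\Big(\frac{|\omega|^2}{2}\Big)\,dv .
\]
Their main result \cite[Theorems 4.1 and 5.1]{DW} says that $\rho^{-\lambda}E(\rho)$ is nondecreasing, so that $E(\rho)=o(\rho^\lambda)$ forces $\omega\equiv0$. For radial curvature $-\alpha^2\le K_r\le-\beta^2<0$ they require $(m-1)\beta\ge qp\alpha$ and obtain $\lambda=m-qp\alpha/\beta$. For $K_r=0$ they obtain $\lambda=m-qp$. For asymptotically flat $M$ their exponent is smaller than $m-qp$ by an amount depending on the curvature bounds. Wei \cite{We} later added four conditions of quadratic decay and kept these three exponents.

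More is known for real valued forms under pinched negative curvature. Set $q'=q/(q-1)$ and
\begin{equation}\label{gamma}
\gamma=(m-1-p)\beta-(q-1)p\alpha,\qquad \gamma^*=(p-1)\beta-(q'-1)(m-p)\alpha .
\end{equation}
Refining a theorem of Donnelly and Xavier \cite{DX}, Pansu \cite[Th\'eor\`eme A]{Pa} proved that the $L^q$-cohomology in degree $p$ of a simply connected complete manifold with $-\alpha^2\le K\le-\beta^2$ vanishes if $\gamma\ge0$. By duality, the reduced cohomology also vanishes if $\gamma^*\ge0$. For $q=2$ see also Kasue \cite{Ka} and Ballmann and Br\"uning \cite{BB}. Di Cerbo and Stern \cite{DS} ($q=2$) and Stern \cite[Section 5]{St} proved exponential monotonicity inequalities for real valued $q$-harmonic forms when $\gamma>0$ or $\gamma^*>0$.

In the opposite direction, Anderson \cite{An} found examples with nonzero $L^2$ harmonic $p$-forms whenever $\alpha/\beta>|m-2p|$. For $p\ge2$ and $m\ge2p+2$ this leaves the range $(m-1-p)/p<\alpha/\beta\le m-2p$. Pansu showed that his companion theorem on the torsion is optimal. For the cohomology itself, Gol'dshtein and Troyanov \cite{GT} point out that a gap remains between his vanishing theorem and the known nonvanishing results.

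In this paper we determine the optimal growth rate and the optimal pinching. Suppose that $-k_2(r)\le K_r\le-k_1(r)$, and let $f_1,f_2$ be the warping functions of the two model spaces. Under an explicit bound on the ratio of their logarithmic derivatives, weaker than the hypotheses of \cite{DW}, we show that a nonzero $\omega$ satisfying an $F$-conservation law obeys
\begin{equation}\label{main}
\int_{\partial B_\rho}F\Big(\frac{|\omega|^2}{2}\Big)\,ds\ \ge\ C\,f_1(\rho)^{m-1-p}f_2(\rho)^{-(q-1)p}
\end{equation}
for large $\rho$ (cf. Theorems \ref{mono} and \ref{van}). In the pinched case this extends the results of Pansu and Stern to all conservation laws. In the asymptotically flat case it gives the full Euclidean exponent $m-qp$ (cf. Theorem \ref{cases}).

Our principal result is the converse. For all $m,p,q,\alpha,\beta$, with $\Gamma=\max\{\gamma,\gamma^*\}$, the least possible growth of the $q$-energy of a nonzero solution is exactly
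\[
e^{\Gamma\rho}\ \text{ if }\Gamma>0,\qquad \rho\ \text{ if }\Gamma=0,\qquad \text{bounded if }\Gamma<0 .
\]
It is attained by a real valued $q$-harmonic form on a Cartan--Hadamard manifold all of whose sectional curvatures lie in $[-\alpha^2,-\beta^2]$ (cf. Theorem \ref{sharp}). This closes both gaps above (cf. Corollary \ref{coh}). For instance, finite energy Yang--Mills fields in dimension $8$ are flat for $\alpha/\beta\le7/4$ by \cite{DW}, and Anderson's examples need $\alpha/\beta>4$; the exact threshold is $5/2$. The rate given by \eqref{main} is also attained for essentially all nonpositive curvature bounds with $\int^\infty dr/f_2<\infty$, and on rotationally symmetric manifolds (cf. Theorem \ref{sharpgen} and Proposition \ref{rot}). Remark \ref{limits} records what we do not settle.

Several of our tools are borrowed. Weighted radial vector fields are used in \cite{DS,St}, and Lemma \ref{alg} is a pointwise refinement of the eigenvalue estimates of \cite{Pa,St}. Comparison with cones is classical for minimizers \cite{SU}. The metric \eqref{metric} is a variant of Anderson's. Detecting a cohomology class by pairing it with a closed form goes back to \cite{Gr,GT,Pa}.

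Section 2 fixes the notion of conservation law. Monotonicity formulae are derived in Section 3, and vanishing theorems in Section 4. In Section 5 we construct forms of least energy growth, and in Section 6 we use them to prove sharpness.

In all that follows, $(M^m,g)$ is complete with a pole $x_0$, $r$ is the distance from $x_0$, and $B_\rho=\{r<\rho\}$. We identify $M$ with $\R^m$ by $\exp_{x_0}$. We assume $1\le p\le m-1$ and put $n=m-1-p$. The letter $C$ denotes positive constants, and $u\asymp v$ means $C^{-1}v\le u\le Cv$.

\section{$F$-Conservation Laws and $q$-Harmonic Forms}

Let $F$ be continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with $F(0)=0$ and with $F>0$, $F'\ge0$ on $(0,\infty)$. As in \cite{DW}, let $d_F$ and $l_F$ be the supremum and the infimum of $tF'(t)/F(t)$. We assume
\[
1<q:=2d_F<\infty .
\]
This includes every $F$ of finite degree considered in \cite{DW}, as well as $F_q(t)=\frac1q(2t)^{q/2}$ for $1<q<\infty$.

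Let $\omega$ be a $p$-form with values in a Riemannian vector bundle. We write $F$ for $F(|\omega|^2/2)$ and put
\[
\kappa=|\omega|^2F'\Big(\frac{|\omega|^2}2\Big),\qquad \Sigma(X,Y)=\frac{\langle i_X\omega,i_Y\omega\rangle}{|\omega|^2},
\]
with $\kappa=0$ and $\Sigma=\frac pm g$ at the zeros of $\omega$. Since $|i_X\omega|\le|X||\omega|$, the stress-energy tensor $S=S_{F,\omega}$ has the form
\begin{equation}\label{type}
S=Fg-\kappa\Sigma,\qquad 0\le\kappa\le qF,\qquad 0\le\Sigma\le g,\qquad \operatorname{tr}\Sigma=p .
\end{equation}

\begin{definition}
A measurable form $\omega$ with $F\in L^1_{loc}$ satisfies an \emph{$F$-conservation law} if $\int\langle S,\nabla\theta_X\rangle\,dv=0$ for every smooth compactly supported vector field $X$. Here $\theta_X$ is the dual $1$-form.
\end{definition}

For smooth $S$ this says $\operatorname{div}S=0$, which is the definition in \cite{DW}. It holds for the differential of an $F$-harmonic map and for an $F$-Yang--Mills field \cite[Corollary 2.2 and Theorem 3.1]{DW}.

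\begin{lemma}\label{dual}
Suppose $\ell:=2l_F>1$, and put $G=\kappa-F$. Then $-S$ has the form \eqref{type} with $(F,p,q)$ replaced by $(G,m-p,\ell')$, and $(\ell-1)F\le G\le(q-1)F$.
\end{lemma}

\begin{proof}
We have $-S=Gg-\kappa(g-\Sigma)$ and $\ell F\le\kappa\le qF$. In particular $G\ge(1-1/\ell)\kappa$.
\end{proof}

\begin{definition}
A real valued $p$-form $\omega\in L^q_{loc}$ is \emph{$q$-harmonic} if $d\omega=0$ and $\delta(|\omega|^{q-2}\omega)=0$ in the sense of distributions.
\end{definition}

By mollification, such a form satisfies
\begin{equation}\label{weak}
\int\langle|\omega|^{q-2}\omega,d\zeta\rangle\,dv=0
\end{equation}
for all compactly supported $\zeta\in L^q$ with $d\zeta\in L^q$. For $q=2$ it is smooth. The map $\omega\mapsto *|\omega|^{q-2}\omega$ takes $q$-harmonic $p$-forms to $q'$-harmonic $(m-p)$-forms, and $\big|{*}|\omega|^{q-2}\omega\big|^{q'}=|\omega|^q$.

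\begin{lemma}\label{qharm}
\emph{(a)} A $q$-harmonic form on $M$ satisfies the $F_q$-conservation law.

\emph{(b)} Let $\omega_j$ be $q$-harmonic on $B_{R_j}$, where $R_j\to\infty$, and suppose $\omega_j\to\omega$ weakly in $L^q_{loc}(M)$. Then $\omega$ is $q$-harmonic.
\end{lemma}

\begin{proof}
(a) Let $X$ be supported in $B_\rho$, with flow $\Phi_t$. Mollifying in normal coordinates, write $\omega=\lim d\eta_j$ in $L^q(B_\rho)$ with $\eta_j$ smooth. Applying \eqref{weak} to $\Phi_t^*\eta_j-\eta_j$ and passing to the limit gives $\int\langle|\omega|^{q-2}\omega,\Phi_t^*\omega-\omega\rangle\,dv=0$. By convexity, the $F_q$-energy of $\Phi_t^*\omega$ on $B_\rho$ is least at $t=0$. It equals the energy of $\omega$ for the metric $\Phi_{-t}^*g$, whose derivative at $t=0$ is $-\int\langle S,\nabla\theta_X\rangle\,dv$ (cf. \cite[Lemma 2.1]{DW}).

(b) The limit is closed. On a Euclidean ball there is a bounded linear operator $T:L^q\to W^{1,q}$ with $dT\zeta=\zeta$ for closed $\zeta$ \cite{IL}. By Rellich's theorem, on $B_\rho$ we thus have $\omega_j-\omega=d\eta_j$ with $\eta_j\to0$ in $L^q$. For $0\le\chi\in C_c^\infty(B_\rho)$, convexity and \eqref{weak} give
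\begin{align*}
\frac1q\int\chi\,(|\omega_j|^q-|\omega|^q)&\le\int\chi\,\langle|\omega_j|^{q-2}\omega_j,d\eta_j\rangle\\
&=-\int\langle|\omega_j|^{q-2}\omega_j,d\chi\wedge\eta_j\rangle\longrightarrow0 .
\end{align*}
By uniform convexity $\omega_j\to\omega$ strongly in $L^q_{loc}$, so the second equation passes to the limit.
\end{proof}

\section{Monotonicity Formulae}

Let $k_1\le k_2$ be continuous on $[0,\infty)$, and let $f_i''=k_if_i$, $f_i(0)=0$, $f_i'(0)=1$. From now on we assume
\begin{equation}\label{curv}
-k_2(r)\le K_r\le-k_1(r),\qquad f_1'>0 .
\end{equation}
With $h_i=f_i'/f_i$, the Hessian comparison theorem \cite{GW} gives
\begin{equation}\label{hess}
h_1(r)\,[g-dr\otimes dr]\le\Hess r\le h_2(r)\,[g-dr\otimes dr].
\end{equation}
We use the functions
\begin{align*}
w&=f_1^{\,n}f_2^{-(q-1)p}, & a&=w'/w=nh_1-(q-1)ph_2,\\
\bar f&=f_1^{1/q}f_2^{1/q'}, & \bar h&=\bar f'/\bar f=\tfrac1q\big(h_1+(q-1)h_2\big),
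\end{align*}
and $c=a+\bar h$. Then $h_1\le\bar h\le h_2$ and $qc=(qn+1)h_1-(q-1)(qp-1)h_2$. Hence $c\ge0$ if and only if $h_2\le\Lambda h_1$, where
\begin{equation}\label{Lambda}
\Lambda=\frac{qn+1}{(q-1)(qp-1)}=1+\frac{q\,(m-qp)}{(q-1)(qp-1)} .
\end{equation}

\begin{lemma}\label{alg}
Let $S$ have the form \eqref{type}, and put $\nu=\Sigma(\partial_r,\partial_r)$. Then
\[
\langle S,\Hess r\rangle\ge aF+\bar h\,\kappa\nu+p\,h_1\,(qF-\kappa).
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{m-1}$ be orthonormal eigenvectors of $\Hess r$ perpendicular to $\partial_r$, with eigenvalues $\lambda_i\in[h_1,h_2]$. The numbers $\sigma_i=\Sigma(e_i,e_i)$ lie in $[0,1]$ and have sum $p-\nu$. Therefore
\begin{align*}
\langle S,\Hess r\rangle&=\sum_i\lambda_i\big[(1-\sigma_i)F-(q-1)\sigma_iF+\sigma_i(qF-\kappa)\big]\\
&\ge\big[(n+\nu)h_1-(q-1)(p-\nu)h_2\big]F+(p-\nu)h_1(qF-\kappa)\\
&=aF+\bar h\,\kappa\nu+\big(\nu\bar h+(p-\nu)h_1\big)(qF-\kappa).
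\end{align*}
It remains to use $\bar h\ge h_1$.
\end{proof}

For almost every $\rho$, let $P(\rho)$, $N(\rho)$, $D(\rho)$ and $Q(\rho)$ be the integrals over $\partial B_\rho$ of $S(\partial_r,\partial_r)$, $\kappa\nu$, $qF-\kappa$ and $\langle S,\Hess r\rangle$ respectively. Then $N,D\ge0$, and $E'=P+N$ by the coarea formula.

\begin{theorem}\label{mono}
Assume \eqref{curv} and $h_2\le\Lambda h_1$, and let $\omega$ satisfy an $F$-conservation law. Then $P/w$ is nondecreasing, and
\begin{equation}\label{flux}
\bar f(\rho)P(\rho)\ge\int_{B_\rho}\bar f\,\big[cF+p\,h_1(qF-\kappa)\big]\,dv\ge0 .
\end{equation}
Moreover, for $0<\rho_1\le\rho_2$,
\begin{equation}\label{ball}
\frac1{(\bar fw)(\rho_1)}\int_{B_{\rho_1}}c\bar f\,F\Big(\frac{|\omega|^2}2\Big)dv\le\frac1{(\bar fw)(\rho_2)}\int_{B_{\rho_2}}c\bar f\,F\Big(\frac{|\omega|^2}2\Big)dv .
\end{equation}
\end{theorem}

\begin{proof}
Take $X=\varphi(r)\partial_r$ with $\varphi\in C_c^\infty(0,\infty)$. Then $\nabla\theta_X=\varphi'\,dr\otimes dr+\varphi\Hess r$, so $\int(\varphi'P+\varphi Q)\,dr=0$. Thus $P$ has a locally absolutely continuous representative on $(0,\infty)$, with $P'=Q$. By Lemma \ref{alg},
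\begin{equation}\label{ode}
P'\ge aE'+\bar hN+p\,h_1D=aP+cN+p\,h_1D .
\end{equation}
Since $c\ge0$, the quotient $P/w$ is nondecreasing.

Both $P$ and $(rP)'=P+rQ$ are integrable near $0$. Hence $rP$ has a limit at $0$, and the limit is $0$. Now let $\varphi>0$ be $C^1$ on $(0,\infty)$, with $\varphi=O(r)$ at $0$, $\varphi'\le\bar h\varphi$ and $\varphi'+a\varphi\ge0$. By \eqref{ode},
\[
(\varphi P)'\ge(\varphi'+a\varphi)E'+(\bar h\varphi-\varphi')N+p\,\varphi h_1D ,
\]
and therefore
\begin{equation}\label{phi}
\varphi(\rho)P(\rho)\ge\int_0^\rho\big[(\varphi'+a\varphi)E'+p\,\varphi h_1D\big]\,dr .
\end{equation}
The choice $\varphi=\bar f$ gives \eqref{flux}. Finally, $I(\rho)=\int_{B_\rho}c\bar fF\,dv$ satisfies $I'=c\bar fE'\ge c\bar fP\ge cI$. As $c=(\log\bar fw)'$, this is \eqref{ball}.
\end{proof}

\begin{remark}
(a) On $\R^m$ we have $c\bar f=m-qp$ and $\bar fw=\rho^{m-qp}$, so \eqref{ball} is the classical formula.

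(b) Only \eqref{type}, \eqref{hess} and the conservation law were used. For smooth $\omega$ one may take any positive continuous $h_1\le h_2$ in \eqref{hess}, because then $P=O(r^{m-1})$ at the pole.

(c) The results of \cite[Theorem 4.1]{DW} rest on the inequalities $rh_2\ge1$ and $1+(m-1)rh_1-qp\,rh_2\ge\lambda>0$. These imply $h_2/h_1<(m-1)/(qp-1)$. Hence $m>qp$, and then $(m-1)/(qp-1)<\Lambda$. They also imply $1+ra\ge\lambda+pr(h_2-h_1)$. So our hypothesis is weaker, and our rate is at least as large.
\end{remark}

Under pinched curvature the weight in \eqref{ball} can be removed.

\begin{corollary}\label{pinchmono}
Let $-\alpha^2\le K_r\le-\beta^2<0$ and $\gamma\ge0$. If $\omega$ satisfies an $F$-conservation law, then $E(\rho)\big/\int_0^\rho\sinh^{\gamma/\beta}(\beta t)\,dt$ is nondecreasing.
\end{corollary}

\begin{proof}
Here $h_1=\beta\coth\beta r$ and $h_2=\alpha\coth\alpha r\le(\alpha/\beta)h_1$. Hence $a\ge kh_1$ with $k=\gamma/\beta$. Let $W(\rho)=\int_0^\rho\sinh^k(\beta t)\,dt$ and $\varphi=W/W'$. Then $\varphi'=1-kh_1\varphi$, so $\varphi'+a\varphi\ge1$. Also $\sinh^{k+1}(\beta\rho)\le(k+1)\beta\cosh(\beta\rho)W(\rho)$, which says that $\varphi'\le h_1\varphi$. Now \eqref{phi} gives $\varphi E'\ge\varphi P\ge E$.
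\end{proof}

Real valued $q$-harmonic forms minimize energy, and for them no bound on $h_2/h_1$ is needed. If $m>qp$, then $w$ is integrable at $0$, and we put
\[
V(\rho)=\int_0^\rho w\,dr .
\]

\begin{proposition}\label{cone}
Assume \eqref{curv} and $m>qp$. If $\omega$ is a $q$-harmonic $p$-form on $B_R$ and $F=F_q$, then $E/V$ is nondecreasing on $(0,R)$.
\end{proposition}

\begin{proof}
Write $g=dr^2+g_r$, and fix a nonzero $p$-covector $\xi$ at a point of $S^{m-1}$. Since $\partial_rg_r=2\Hess r$, the density $\mu(r)=|\xi|^q_{g_r}\sqrt{\det g_r}$ satisfies $\mu'/\mu=\sum\lambda_i(1-q\sigma_i)$, where the $\sigma_i$ are computed from $\xi$. By Lemma \ref{alg} with $\nu=0$ and $\kappa=qF$, this is at least $a$. So $\mu/w$ is nondecreasing. If $\pi:B_\rho\setminus\{x_0\}\to\partial B_\rho$ is the radial projection, it follows that every smooth $p$-form $\zeta$ satisfies
\begin{equation}\label{conest}
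\int_{B_\rho}|\pi^*\zeta|^q\,dv\le\frac{V(\rho)}{w(\rho)}\int_{\partial B_\rho}|\zeta|^q\,ds .
\end{equation}

Fix $R_0<R$, and choose smooth $\eta_j$ with $d\eta_j\to\omega$ in $L^q(B_{R_0})$. Along a subsequence, the convergence also holds in $L^q(\partial B_\rho)$ for almost every $\rho<R_0$. Fix such a $\rho$. The form $\pi^*\eta_j-\eta_j$ pulls back to zero on $\partial B_\rho$. At the pole it is $O(r^{1-p})$ and its differential is $O(r^{-p})$. As $qp<m$, its extension by zero is admissible in \eqref{weak}. Thus
\[
\int_{B_\rho}\langle|\omega|^{q-2}\omega,d\eta_j\rangle\,dv=\int_{B_\rho}\langle|\omega|^{q-2}\omega,\pi^*d\eta_j\rangle\,dv .
\]
Apply H\"older's inequality and \eqref{conest} to the right side, and let $j\to\infty$. This gives $E(\rho)\le(V/w)(\rho)E'(\rho)$, that is, $(E/V)'\ge0$.
\end{proof}

\section{Vanishing Theorems and Liouville Type Results}

\subsection{Vanishing theorems for vector bundle valued $p$-forms}

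\begin{theorem}\label{van}
Assume \eqref{curv}. Suppose that $h_2<\Lambda h_1$ on $(0,\infty)$, or that $h_2\le\Lambda h_1$ and $tF'(t)<d_FF(t)$ for all $t>0$. If $\omega\not\equiv0$ satisfies an $F$-conservation law, then \eqref{main} holds for almost every large $\rho$. In particular, a form satisfying an $F$-conservation law vanishes if
\[
\liminf_{\rho\to\infty}\ E(\rho)\Big/\int_1^\rho w\,dr=0 .
\]
\end{theorem}

\begin{proof}
The integrand in \eqref{flux} is positive where $\omega\ne0$, so $P(\rho_0)>0$ for some $\rho_0$. For $\rho\ge\rho_0$, Theorem \ref{mono} gives $E'(\rho)\ge P(\rho)\ge P(\rho_0)\,w(\rho)/w(\rho_0)$.
\end{proof}

In the next statement, $\gamma^*$ is defined by \eqref{gamma} with $q'$ replaced by $(2l_F)'$ if $l_F>\frac12$, and $\gamma^*=-\infty$ otherwise. For $F=F_q$ this agrees with \eqref{gamma}.

\begin{theorem}\label{cases}
Let $\omega\not\equiv0$ satisfy an $F$-conservation law. The following hold for large $\rho$.

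\emph{(i)} Suppose $-\alpha^2\le K_r\le-\beta^2<0$ and $\Gamma=\max\{\gamma,\gamma^*\}\ge0$. Then $E(\rho)\ge Ce^{\Gamma\rho}$ if $\Gamma>0$, and $E(\rho)\ge C\rho$ if $\Gamma=0$.

\emph{(ii)} Suppose $-A(1+r^2)^{-1-\epsilon}\le K_r\le B(1+r^2)^{-1-\epsilon}$, where $A\ge0$, $0\le B<2\epsilon$ and $1+\frac A{2\epsilon}<\Lambda\big(1-\frac B{2\epsilon}\big)$. Then $m>qp$ and $E(\rho)\ge C\rho^{m-qp}$.

\emph{(iii)} Suppose $-\frac{A_2(A_2-1)}{(1+r)^2}\le K_r\le-\frac{A_1(A_1-1)}{(1+r)^2}$, where $1\le A_1<A_2$ and
\[
\lambda:=1+(m-1-p)A_1-(q-1)pA_2\ge0 .
\]
Then $E(\rho)\ge C\rho^\lambda$ if $\lambda>0$, and $E(\rho)\ge C\log\rho$ if $\lambda=0$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{van} in each case.

(i) If $\gamma\ge0$, then $c>a\ge0$ as in Corollary \ref{pinchmono}, and $w\asymp e^{\gamma r}$ for $r\ge1$. If $\gamma^*\ge0$, the same argument applies to $-S$ by Lemma \ref{dual}. It bounds $\int_{B_\rho}G\,dv$ from below, and $G\le(q-1)F$.

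(ii) We have $\int_0^\infty r(1+r^2)^{-1-\epsilon}dr=\frac1{2\epsilon}$. As long as $f_1>0$ it is concave, so $f_1\le r$ and $f_1'\ge1-\frac B{2\epsilon}$. These inequalities therefore hold for all $r$, and $rh_1\ge1-\frac B{2\epsilon}$. The function $f_2$ is convex, so $rh_2\ge1$. Hence $(rh_2)'=rk_2+h_2(1-rh_2)\le rk_2$, and $rh_2\le1+\frac A{2\epsilon}$. Also $f_2''\le rk_2f_2'$ gives $1\le f_2'\le e^{A/2\epsilon}$. Thus $h_2<\Lambda h_1$ and $w\asymp r^{m-1-qp}$. Finally $\Lambda>1$, which means $m>qp$.

(iii) Here $f_i=\big((1+r)^{A_i}-(1+r)^{1-A_i}\big)/(2A_i-1)$, and
\[
\frac{(1+r)h_i}{A_i}=1+\frac1{A_i}\cdot\frac{2A_i-1}{(1+r)^{2A_i-1}-1}
\]
decreases with $A_i$. Hence $h_2/h_1\le A_2/A_1$. This is less than $\Lambda$, because
\[
(qn+1)A_1-(q-1)(qp-1)A_2=q(\lambda-1)+A_1+(q-1)A_2>0 .
\]
Moreover $w\asymp r^{\lambda-1}$ for $r\ge1$.
\end{proof}

\begin{remark}
The corresponding exponent in \cite{DW} for (ii) is $m-(m-1)\frac B{2\epsilon}-qp\,e^{A/2\epsilon}$. Its positivity, assumed there, implies our condition on $A$ and $B$. The exponent in (iii) exceeds the exponent $1+(m-1)A_1-qpA_2$, found in \cite{We} for bounds with denominator $r^2$, by $p(A_2-A_1)$.
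\end{remark}

\subsection{$F$-harmonic maps and $F$-Yang--Mills fields}

Taking $p=1$ and $p=2$ in Theorem \ref{cases}(i) gives the following.

\begin{corollary}\label{maps}
Let $-\alpha^2\le K_r\le-\beta^2<0$. An $F$-harmonic map of finite $F$-energy from $M$ is constant if $(m-2)\beta\ge(2d_F-1)\alpha$. An $F$-Yang--Mills field of finite energy on $M$ vanishes if $(m-3)\beta\ge2(2d_F-1)\alpha$.
\end{corollary}

The borderline case of Theorem \ref{van}, which here is in essence Derrick's scaling argument \cite{De}, answers the question at the end of \cite[Section 8]{DW}.

\begin{corollary}
A nonzero Yang--Mills--Born--Infeld field with the plus sign on $\R^4$ satisfies $E(\rho)\ge C\log\rho$ for large $\rho$. In particular it has infinite energy.
\end{corollary}

\begin{proof}
For $F(t)=\sqrt{1+2t}-1$ we have $d_F=1$ and $tF'<F$ for $t>0$. With $m=4$ and $p=q=2$, we get $\Lambda=1$ and $w=1/r$.
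\end{proof}

\section{Forms of Least Energy Growth}

Equality in Lemma \ref{alg} occurs when $p$ directions spread at the rate $h_2$, the other $n$ directions spread at the rate $h_1$, and the form lies along the first $p$. We show that one region with this geometry suffices to produce a solution of least growth.

\begin{definition}
Let $M$ satisfy \eqref{curv}. A \emph{channel} is an open subset of $M$ with a product structure $(0,\infty)\times\Omega\times S^n\ni(s,x,z)$, where $\Omega\subset\R^p$ is a ball, such that
\begin{itemize}
\item[(1)] for $s\ge\frac12$, the metric $g$ is uniformly equivalent to $ds^2+f_2(s)^2dx^2+f_1(s)^2g_{S^n}$;
\item[(2)] $s\le r$, and $(wf_2)(r)\le C\,(wf_2)(s)$ for $s\ge1$.
\end{itemize}
\end{definition}

Given a channel, let $\eta$ be a smooth compactly supported $(p-1)$-form on $\Omega$ with $d\eta=u\,dx\not\equiv0$, where $dx=dx^1\wedge\dots\wedge dx^p$. Let $\sigma$ be the volume form of $S^n$, with signs chosen so that $ds\wedge dx\wedge\sigma$ is positively oriented. For $n=0$, $\sigma$ is a function with values $\pm1$. Choose smooth functions $\chi_1,\chi_2$ which rise from $0$ to $1$ on $[\frac12,1]$ and on $[1,2]$ respectively, and are constant elsewhere. Put
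\begin{equation}\label{test}
\omega_0=d\big(\chi_1(s)\,\eta\big),\qquad\tau=d\big(\chi_2(s)\,u\,\sigma\big).
\end{equation}
Since $s\le r$, these extend by zero to smooth closed forms on $M$, of degrees $p$ and $m-p$. As $dx\wedge du=0$, the form $\omega_0\wedge\tau=\pm\chi_2'u^2\,ds\wedge dx\wedge\sigma$ has compact support, and
\begin{equation}\label{pair}
J:=\int_M\omega_0\wedge\tau=\pm\operatorname{vol}(S^n)\int_\Omega u^2\,dx\ne0 .
\end{equation}
For $s\ge2$ we have $|\omega_0|\le Cf_2^{-p}$ and $|\tau|\le Cf_2^{-1}f_1^{-n}$, while the volume density is comparable to $f_1^nf_2^p$. Hence
\begin{equation}\label{dens}
|\omega_0|^q\,dv\le Cw(s)\,ds\,dx\,dz,\qquad|\tau|^{q'}dv\le C\,\frac{(wf_2)(s)^{1-q'}}{f_2(s)}\,ds\,dx\,dz .
\end{equation}

The reduced $L^q$-cohomology $\overline H{}^p_q(M)$ is the space of closed $p$-forms in $L^q$, modulo the $L^q$-closure of the differentials of smooth compactly supported forms. Since $M$ is complete, this agrees with the definition in \cite{Pa,GT}. Each class contains a form of least $L^q$ norm, and this form is $q$-harmonic.

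\begin{proposition}\label{exist}
Let $M$ satisfy \eqref{curv} and contain a channel.

\emph{(a)} If $w$ and $(wf_2)^{1-q'}/f_2$ are integrable on $[1,\infty)$, then $\overline H{}^p_q(M)$ and $\overline H{}^{m-p}_{q'}(M)$ are infinite dimensional.

\emph{(b)} If $m>qp$, $wf_2$ is nondecreasing and $\int_1^\infty dr/f_2<\infty$, then there is a $q$-harmonic $p$-form $\omega\not\equiv0$ on $M$ with $\int_{B_\rho}|\omega|^q\,dv\le CV(\rho)$ for all $\rho>0$.
\end{proposition}

\begin{proof}
(a) By \eqref{dens}, $\omega_0\in L^q$ and $\tau\in L^{q'}$. By Stokes' theorem and H\"older's inequality, the integral of the wedge product defines a pairing of the two cohomology spaces. So \eqref{pair} shows that both classes are nonzero. They depend linearly on $\eta$, and $d\eta$ ranges over an infinite dimensional space.

(b) Take $R$ so large that $B_R$ contains $B_1$ and the support of $\omega_0\wedge\tau$. Let $Z_R$ be the closure in $L^q(B_R)$ of the differentials of smooth $(p-1)$-forms compactly supported in $B_R$. Let $\omega_R$ have least $L^q$ norm in $\omega_0+Z_R$. Then $\omega_R$ is $q$-harmonic on $B_R$. Since $\tau$ is closed,
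\begin{equation}\label{pairR}
\int_{B_R}\omega_R\wedge\tau=J .
\end{equation}
Put $E_R(\rho)=\int_{B_\rho}|\omega_R|^q\,dv$. By minimality, \eqref{dens} and $s\le r$, we have $E_R(R)\le C_1V(R)$ with $C_1$ independent of $R$. Proposition \ref{cone} now gives
\begin{equation}\label{unif}
E_R(\rho)\le C_1V(\rho)\qquad(0<\rho\le R).
\end{equation}

We next show that the integral \eqref{pairR} cannot escape to infinity. The function $\psi=1/(wf_2)$ is nonincreasing. Integrating by parts twice and using \eqref{unif}, we get
\begin{align*}
\int_{B_R\setminus B_1}\psi(r)|\omega_R|^q\,dv&\le\psi(R)E_R(R)-\int_1^R\psi'E_R\,dr\\
&\le C_1\Big(\psi(1)V(1)+\int_1^R\frac{dr}{f_2}\Big)\le C_2 ,
\end{align*}
with $C_2$ independent of $R$. By \eqref{dens} and condition (2),
\[
\int_{M\setminus B_1}\psi(r)^{1-q'}|\tau|^{q'}dv\le C+C\int_2^\infty\frac{ds}{f_2(s)}<\infty .
\]
For $1\le\rho\le R$, H\"older's inequality yields
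\[
\Big|\int_{B_R\setminus B_\rho}\omega_R\wedge\tau\Big|\le C_2^{1/q}\Big(\int_{M\setminus B_\rho}\psi(r)^{1-q'}|\tau|^{q'}dv\Big)^{1/q'} .
\]
Fix $\rho_0$ for which the right side is at most $|J|/2$. By \eqref{pairR}, $\big|\int_{B_{\rho_0}}\omega_R\wedge\tau\big|\ge|J|/2$ for all large $R$.

By \eqref{unif}, some sequence $\omega_{R_j}$ with $R_j\to\infty$ converges weakly in $L^q_{loc}$ to a form $\omega$ satisfying the same bound. The limit is $q$-harmonic by Lemma \ref{qharm}(b). It is nonzero because $\big|\int_{B_{\rho_0}}\omega\wedge\tau\big|\ge|J|/2$.
\end{proof}

\section{Sharpness of the Vanishing Theorems}

In this section $F=F_q$, so $\gamma$ and $\gamma^*$ are given by \eqref{gamma}. By Lemma \ref{qharm}(a), the $q$-harmonic forms below satisfy the conservation law.

\subsection{Pinched negative curvature}

\begin{theorem}\label{sharp}
Let $1\le p\le m-1$, $1<q<\infty$ and $\alpha\ge\beta>0$, and put $\Gamma=\max\{\gamma,\gamma^*\}$. There are a Cartan--Hadamard manifold $M^m$ with sectional curvature $-\alpha^2\le K\le-\beta^2$ and a real valued $q$-harmonic $p$-form $\omega\not\equiv0$ on $M$ such that, for large $\rho$,
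\[
\int_{B_\rho}|\omega|^q\,dv\asymp\begin{cases}e^{\Gamma\rho}&\text{if }\Gamma>0,\\ \rho&\text{if }\Gamma=0,\\ 1&\text{if }\Gamma<0.\end{cases}
\]
If $\Gamma<0$, then $M$ can be chosen with $\dim\overline H{}^p_q(M)=\infty$.
\end{theorem}

\begin{proof}
Let $(H,g_H)$ be the $p$-dimensional hyperbolic space of curvature $-\alpha^2$, with $H=\R$ if $p=1$. Use polar coordinates $(s,z)$ on $\R^{n+1}$, and let $M_\alpha=H\times\R^{n+1}$ carry the metric
\begin{equation}\label{metric}
g=ds^2+\cosh^2(\alpha s)\,g_H+\beta^{-2}\sinh^2(\beta s)\,g_{S^n}.
\end{equation}
It is the warped product of $H$ over the $(n+1)$-dimensional hyperbolic space of curvature $-\beta^2$, so it is smooth and complete. In an orthonormal frame adapted to the three summands, the curvature operator is diagonal. Its eigenvalues are
\begin{itemize}
\item $-\alpha^2$ on the planes in $\R\partial_s\oplus TH$;
\item $-\beta^2$ on the planes in $\R\partial_s\oplus TS^n$;
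\item $-\alpha\beta\tanh(\alpha s)/\tanh(\beta s)$ on the planes spanned by a vector in $TH$ and a vector in $TS^n$.
\end{itemize}
Since $\tanh$ is increasing and concave, $1\le\tanh(\alpha s)/\tanh(\beta s)\le\alpha/\beta$. Hence $-\alpha^2\le K\le-\beta^2$, and every point is a pole.

Take $x_0\in H\times\{0\}$ and a relatively compact coordinate ball $\Omega\subset H$. On $(0,\infty)\times\Omega\times S^n$ we have $s\le r\le s+C$. With $k_1=\beta^2$ and $k_2=\alpha^2$, we have $f_2(s)\asymp\cosh\alpha s\asymp e^{\alpha s}$ and $w(s)\asymp e^{\gamma s}$ for $s\ge\frac12$. So this set is a channel.

\emph{Case 1: $\Gamma=\gamma\ge0$.} Then $m-1\ge qp$ and $a\ge0$, so Proposition \ref{exist}(b) applies to $M_\alpha$. It gives the upper bound, and Theorem \ref{cases}(i) gives the lower bound.

\emph{Case 2: $\Gamma=\gamma^*\ge0$.} Replacing $(p,q)$ by $(m-p,q')$ interchanges $\gamma$ and $\gamma^*$. Apply Case 1 to $(m-p,q')$, and send the resulting form $\zeta$ to $*|\zeta|^{q'-2}\zeta$.

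\emph{Case 3: $\Gamma<0$.} Since $(wf_2)^{1-q'}/f_2\asymp e^{-(q'-1)(\gamma+q\alpha)s}$, Proposition \ref{exist}(a) applies to $M_\alpha$ whenever $-q\alpha<\gamma<0$. We are free to replace $\alpha$ by any $t\in[\beta,\alpha]$. Write $\gamma(t)=n\beta-(q-1)pt$.

Suppose first that $q(p-1)<m-1$. If $\gamma(\beta)<0$, take $t=\beta$; then $\gamma(\beta)+q\beta=(m-1-q(p-1))\beta>0$. If $\gamma(\beta)\ge0$, then $\gamma(\cdot)$ has a zero in $[\beta,\alpha)$, and we take $t$ slightly larger than this zero. In both cases $-qt<\gamma(t)<0$. So $\overline H{}^p_q(M_t)$ is infinite dimensional.

If $q(p-1)\ge m-1$, then $qp>m-1$, which is equivalent to $q'(m-p-1)<m-1$. As $\gamma^*<0$, the preceding paragraph applies to $(m-p,q')$. The second space in Proposition \ref{exist}(a) is then $\overline H{}^p_q$.

In either case, the form of least norm in a nonzero class is the required $\omega$.
\end{proof}

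\begin{corollary}\label{coh}
The space $\overline H{}^p_q(M)$ vanishes for all complete simply connected $M^m$ with $-\alpha^2\le K\le-\beta^2$ if and only if
\[
(m-1-p)\beta\ge(q-1)p\alpha\qquad\text{or}\qquad(q-1)(p-1)\beta\ge(m-p)\alpha .
\]
In particular, for $1\le p\le m/2$, all these manifolds are free of nonzero $L^2$ harmonic $p$-forms if and only if $\alpha/\beta\le(m-1-p)/p$.
\end{corollary}

\begin{proof}
Sufficiency is due to Pansu \cite{Pa}, and also follows from Theorem \ref{cases}(i). Necessity is Theorem \ref{sharp}.
\end{proof}

\begin{remark}
For $q=2$ the forms in Theorem \ref{sharp} are smooth. For $p=1$ they are differentials of harmonic functions, and for $p=2$ they are curvatures of $U(1)$ Yang--Mills connections. Thus the thresholds $\alpha/\beta\le m-2$ and $\alpha/\beta\le(m-3)/2$ given by Corollary \ref{maps} for $F(t)=t$ are exact. The first of these facts already follows from \cite{An}.
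\end{remark}

\subsection{Variable curvature bounds}

Since $(\log wf_2)'=a+h_2\ge c$, the function $wf_2$ is nondecreasing whenever Theorem \ref{van} applies.

\begin{theorem}\label{sharpgen}
Let $0\le k_1\le k_2$ be smooth on $[0,\infty)$, and suppose that some constant lies between $k_1$ and $k_2$ near $r=0$. Assume that $m>qp$, that $wf_2$ is nondecreasing, and that $\int_1^\infty dr/f_2<\infty$. Then there are a complete manifold $M^m$ with a pole and $-k_2(r)\le K_r\le-k_1(r)$, and a real valued $q$-harmonic $p$-form $\omega\not\equiv0$ on $M$, such that
\[
\int_{B_\rho}|\omega|^q\,dv\asymp\int_0^\rho f_1^{\,m-1-p}f_2^{-(q-1)p}\,dr\qquad\text{for large }\rho .
\]
\end{theorem}

\begin{proof}
Choose smooth functions $k_1\le\tilde k_1\le\tilde k_2\le k_2$ which equal one and the same constant near $0$, and satisfy $\tilde k_i=k_i$ for $r\ge\frac12$. Let $\tilde f_i$ be their model functions. On $[\frac12,\infty)$, the functions $f_i$ and $\tilde f_i$ solve the same equation $f''=k_if$, with $k_i\ge0$ and with positive initial values and derivatives. Hence $\tilde f_i\asymp f_i$ there.

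Write the points of $S^{m-1}\subset\R^p\times\R^{n+1}$ as $(x,\sqrt{1-|x|^2}\,z)$ with $z\in S^n$. On $\{|x|<1\}$ the round metric is $g_1+g_2$, where
\[
g_1=|dx|^2+\frac{(x\cdot dx)^2}{1-|x|^2},\qquad g_2=(1-|x|^2)\,g_{S^n}.
\]
Let $0\le\chi(x)\le1$ be smooth, equal to $1$ for $|x|\le\frac13$ and to $0$ for $|x|\ge\frac23$. Let $f(r,x)$ solve
\[
\partial_r^2f=\big((1-\chi)\tilde k_1+\chi\tilde k_2\big)f,\qquad f(0,x)=0,\quad\partial_rf(0,x)=1,
\]
and put
\[
g=dr^2+f(r,x)^2g_1+\tilde f_1(r)^2g_2 .
\]
For $|x|\ge\frac23$ this is $dr^2+\tilde f_1^2g_{S^{m-1}}$, and for small $r$ it has constant curvature. So $g$ is a smooth complete metric on $\R^m$ with a pole at the origin. The splitting determined by $g_1$ and $g_2$ is orthogonal for every $r$. Hence the radial curvature operator has the eigenvalues $-\partial_r^2f/f$ and $-\tilde k_1$, which lie in $[-k_2,-k_1]$.

The set $\{r>0,\ |x|<\frac13\}$ is a channel with $s=r$. Proposition \ref{exist}(b) gives the upper bound, and Proposition \ref{cone} gives the lower bound.
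\end{proof}

\begin{corollary}
The rates in Theorem \ref{cases}\emph{(iii)} are attained. If instead $\lambda<0$ and $m>qp$, then some manifold satisfying those curvature bounds carries a nonzero $q$-harmonic $p$-form of finite energy.
\end{corollary}

\begin{proof}
For $\lambda\ge0$ we showed that $h_2<\Lambda h_1$, so Theorem \ref{sharpgen} applies.

For $\lambda<0$, put $\lambda(t)=1+nA_1-(q-1)pt$, and let $t_0<A_2$ be the larger of $A_1$ and the zero of $\lambda(\cdot)$. Then $\lambda(t_0)+t_0-1$ equals $(m-qp)A_1$ or $t_0-1$, and is positive in the respective case. Replace $A_2$ by a number $t$ slightly larger than $t_0$. Then $\lambda(t)<0$ and $nA_1>((q-1)p-1)t$. Together with $h_2/h_1\le t/A_1$, this gives $a+h_2\ge0$. So Theorem \ref{sharpgen} applies, and $V$ is bounded.
\end{proof}

The next result, applied to $\R^m$, shows that the exponent in Theorem \ref{cases}(ii) is optimal.

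\begin{proposition}\label{rot}
Let $g=dr^2+f(r)^2g_{S^{m-1}}$ be a smooth metric on $\R^m$, and let $m>qp$. There is a smooth $p$-form with values in $\Lambda^pT^*M$ which satisfies the $F_q$-conservation law and has $E'(\rho)=Cf(\rho)^{m-1-qp}$ for $\rho\ge1$.
\end{proposition}

\begin{proof}
Let $\Pi_T$ be the orthogonal projection of $\Lambda^pT^*M$ onto the forms annihilated by $i_{\partial_r}$, and let $\Pi_N=\operatorname{Id}-\Pi_T$. Regard these as $\Lambda^pT^*M$-valued $p$-forms. Put $\omega=v(r)\big(\Pi_T+\chi(r)\Pi_N\big)$, where $0\le\chi\le1$ is smooth, equal to $1$ near $0$ and to $0$ for $r\ge1$. Then $\nu$ is determined by $\chi$, and $0\le\nu\le p/m<1/q$.

By $O(m)$-invariance, the conservation law reduces to $P'=Q$, that is,
\[
\big((1-q\nu)E'\big)'=\frac{f'}f\big(m-1-q(p-\nu)\big)E' .
\]
A positive solution $E'$ of this linear equation determines $v>0$. Near $0$ we have $\nu=p/m$, so $E'=Cf^{m-1}$, $v$ is constant and $\omega$ is smooth. For $r\ge1$ we have $\nu=0$, so $E'=Cf^{m-1-qp}$.
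\end{proof}

Finally, in contrast with Proposition \ref{cone}, the bound on $h_2/h_1$ cannot simply be dropped from Theorem \ref{van}. Nor can the bound on $A$ be dropped from Theorem \ref{cases}(ii).

\begin{example}
Let $m$ be even, $p=1$ and $2<q<m$. Let $\vartheta$ be the unit Hopf $1$-form on $S^{m-1}$, and put
\[
g=dr^2+f(r)^2\vartheta^2+r^2(g_{S^{m-1}}-\vartheta^2).
\]
Choose $f$ smooth and convex, equal to $r$ near $0$ and affine for large $r$, such that $b=(m-2)/r-(q-2)f'/f$ is negative somewhere. The radial curvature is nonpositive and has compact support. Note that $b>0$ near $0$.

Let $w=r^{m-2}f^{1-q}$. Let $N\ge0$ be the sum of two nonzero bump functions, the first supported near $0$ where $b>0$ and the second where $b<0$, scaled so that $\int_0^\infty bN/w\,dr=0$. Then $P(\rho)=w(\rho)\int_0^\rho bN/w\,dr$ is nonnegative and compactly supported. Define an $\R^2$-valued form $\omega=(v_1(r)f\vartheta,\,v_2(r)\,dr)$, with $v_1,v_2\ge0$, by the conditions $E'=P+N$ and $q\nu E'=N$. Then
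\[
Q=\Big(\frac{m-2}r+\big(1-q(1-\nu)\big)\frac{f'}f\Big)E'=\frac{w'}wP+bN=P' .
\]
Both $g$ and $S$ are invariant under the group generated by $U(m/2)$ and complex conjugation, and the invariant vector fields of this group are radial. By averaging the test field, we see that $\omega$ satisfies the $F_q$-conservation law. It is continuous, nonzero and compactly supported.
\end{example}

\begin{remark}\label{limits}
Optimality above is meant within the class of all $F$ of a given degree, and the examples use $F_q$. For a particular $F$ more may be true. For $q\ne2$, the forms in Theorems \ref{sharp} and \ref{sharpgen} are weak solutions, and we do not claim that they are smooth. Theorems \ref{cases}(i) and \ref{sharp} give a complete answer for constant pinching. For arbitrary variable bounds, we do not know whether $\Lambda$ is the best constant in Theorem \ref{van}. We also do not know whether \eqref{main} is attained in general when $\int^\infty dr/f_2=\infty$ or when $k_1$ takes negative values.
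\end{remark}

\begin{thebibliography}{GRSB}

\bibitem[An]{An} M.T. Anderson, {\it $L^2$ harmonic forms and a conjecture of Dodziuk--Singer}, Bull. Amer. Math. Soc. 13 (1985), 163--165.

\bibitem[BB]{BB} W. Ballmann and J. Br\"uning, {\it On the spectral theory of manifolds with cusps}, J. Math. Pures Appl. 80 (2001), 593--625.

\bibitem[De]{De} G.H. Derrick, {\it Comments on nonlinear wave equations as models for elementary particles}, J. Math. Phys. 5 (1964), 1252--1254.

\bibitem[DS]{DS} L.F. Di Cerbo and M. Stern, {\it Price inequalities and Betti number growth on manifolds without conjugate points}, arXiv:1704.06354.

\bibitem[DW]{DW} Y.X. Dong and S.W. Wei, {\it On vanishing theorems for vector bundle valued $p$-forms and their applications}, Comm. Math. Phys. 304 (2011), 329--368; arXiv:1003.3777.

\bibitem[DX]{DX} H. Donnelly and F. Xavier, {\it On the differential form spectrum of negatively curved Riemannian manifolds}, Amer. J. Math. 106 (1984), 169--185.

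\bibitem[Gr]{Gr} M. Gromov, {\it Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem[GRSB]{GRSB} W.D. Garber, S.N.M. Ruijsenaars, E. Seiler and D. Burns, {\it On finite action solutions of the nonlinear $\sigma$-model}, Ann. Phys. 119 (1979), 305--325.

\bibitem[GT]{GT} V. Gol'dshtein and M. Troyanov, {\it On the $L_{q,p}$-cohomology of Riemannian manifolds with negative curvature}, arXiv:0805.1845.

\bibitem[GW]{GW} R.E. Greene and H. Wu, {\it Function theory on manifolds which possess a pole}, Lecture Notes in Math. 699, Springer, 1979.

\bibitem[IL]{IL} T. Iwaniec and A. Lutoborski, {\it Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. 125 (1993), 25--79.

\bibitem[Ka]{Ka} A. Kasue, {\it A note on $L^2$ harmonic forms on a complete manifold}, Tokyo J. Math. 17 (1994), 455--465.

\bibitem[KW]{KW} H. Karcher and J.C. Wood, {\it Non-existence results and growth properties for harmonic maps and forms}, J. Reine Angew. Math. 353 (1984), 165--180.

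\bibitem[Pa]{Pa} P. Pansu, {\it Cohomologie $L^p$ et pincement}, Comment. Math. Helv. 83 (2008), 327--357.

\bibitem[Pr]{Pr} P. Price, {\it A monotonicity formula for Yang--Mills fields}, Manuscripta Math. 43 (1983), 131--166.

\bibitem[RS]{RS} M. Rigoli and A.G. Setti, {\it Energy estimates and Liouville theorems for harmonic maps}, Internat. J. Math. 11 (2000), 413--448.

\bibitem[Se]{Se} H.C.J. Sealey, {\it Some conditions ensuring the vanishing of harmonic differential forms with applications to harmonic maps and Yang--Mills theory}, Math. Proc. Cambridge Philos. Soc. 91 (1982), 441--452.

\bibitem[St]{St} M. Stern, {\it $L_p$-cohomology and the geometry of $p$-harmonic forms}, arXiv:2403.19481.

\bibitem[SU]{SU} R. Schoen and K. Uhlenbeck, {\it A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982), 307--335.

\bibitem[We]{We} S.W. Wei, {\it Dualities in comparison theorems and bundle-valued generalized harmonic forms on noncompact manifolds}, arXiv:2104.05127.

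\bibitem[Xi]{Xi} Y.L. Xin, {\it Differential forms, conservation law and monotonicity formula}, Sci. Sinica Ser. A 29 (1986), 40--50.

\end{thebibliography}

\end{document}
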